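\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\logit}{logit}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\TE}{\mathrm{TE}}
\newcommand{\DE}{\mathrm{DE}}
\newcommand{\IE}{\mathrm{IE}}
\newcommand{\GIE}{\mathrm{GIE}}
\newcommand{\RES}{\mathrm{RES}}

\title{An Exact Path Rule and Sharp Effect Bounds\\ for Binary Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a recursive system of logistic regressions, Raggi, Stanghellini and Doretti write the total effect of a treatment as a direct effect, an indirect effect and a residual. Their path-specific effects do not add up to the indirect effect. We decompose the total log odds ratio into one term for each directed path, with no remainder, for any number of binary mediators and any interactions. Without interactions, each term has the sign of the product of the coefficients on its path, and Yule's coefficients of colligation multiply to give its best possible bound. We also determine the exact range of the residual. We then ask which total effects are compatible with given slopes. A general bound refines both the sum over paths and the minimum cut of the graph. For positive slopes, it is exact when each mediator has one parent, and asymptotically exact on every graph for both weak and strong dependence. An efficiently computable exact answer for all systems is impossible unless $\mathrm{P}=\mathrm{NP}$.
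\end{abstract}

\section{Introduction}

In a recursive system of linear regressions, the total effect of a treatment $X$ on an outcome $Y$ is a sum over the directed paths from $X$ to $Y$. Each path contributes the product of its coefficients (Wright, 1934; Cochran, 1938). This rule gives an exact decomposition, together with the sign and the size of each term. It fails for logistic regressions, where marginalization is nonlinear and the total effect depends on the intercepts.

Stanghellini and Doretti (2019) obtained the exact marginal model when the mediators are binary. On this basis, Raggi, Stanghellini and Doretti (2021), henceforth RSD, decomposed the total effect on the log odds scale into direct, indirect and residual effects. They gave sufficient conditions for the residual to vanish, but no rule for its sign and no sharp bound on its size. With several mediators they defined an effect for each path by deleting the competing arrows. As they point out, the sum of these effects can differ from the indirect effect even when there is a single path.

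The counterfactual literature has exact natural effects for one binary mediator (Doretti et al., 2022). With $k$ ordered mediators, there are $k+1$ identified components, each collecting the paths that share their first arrow (Zhou, 2022). The effects of the individual paths are in general not identified (Avin et al., 2005; Daniel et al., 2015). D\'iaz (2024) obtains identified path effects by changing the type of intervention; on the sign and magnitude of effects of this kind see Le et al.\ (2026). Kundu et al.\ (2026) recover products of coefficients for Gaussian mediators under a rare outcome approximation. Qualitative rules for signs are in VanderWeele and Robins (2010), and a recursive attribution of a difference to the arrows of a graph is in Singal et al.\ (2021).

We obtain a quantitative path rule for binary systems. It is stated in terms of the product
\begin{equation}\label{eq:prod}
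s\otimes t=4\artanh\{\tanh(s/4)\tanh(t/4)\}.
\end{equation}
If $s$ is a log odds ratio, then $\tanh(s/4)$ is the coefficient of colligation of Yule (1912), so $\otimes$ multiplies these coefficients. For a single intermediate variable this expression is classical. It is tied to the contraction theorem of Birkhoff (1957), and it appears in bounds for an omitted confounder (Yanagawa, 1984; Lee, 2011). Related odds ratio conditions are given by Knaeble and Chan (2018) and Lepp\"al\"a (2026). Our contribution concerns arbitrary directed acyclic graphs (DAGs). The total effect is exactly a sum of path terms, each controlled in sign and size by the $\otimes$-product along its path (Theorem~\ref{th:path}). The residual of RSD has an explicit sharp range (Theorem~\ref{th:res}). Finally, we bound the total effect over all intercepts, show in which senses the bound is sharp, and prove that the general problem is NP-hard (Theorems~\ref{th:bound}--\ref{th:hard}).

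Section~\ref{sec:single} collects the formulas for one mediator and applies them to the museum experiment analyzed by RSD. Section~\ref{sec:multi} contains the path rule and the results on the residual, and Section~\ref{sec:range} treats the range of the total effect. Causal interpretation is discussed in Section~\ref{sec:causal}, and Section~\ref{sec:concl} concludes. The theorems are proved in the appendices. Pre-treatment covariates can be conditioned on throughout.

\section{Effect decomposition with a single mediator}\label{sec:single}

Let $Y$ and $W$ be binary, with
\begin{align*}
\logit P(Y=1\mid X=x,W=w)&=\beta_0+\beta_xx+\beta_ww+\beta_{xw}xw,\\
\logit P(W=1\mid X=x)&=\gamma_0+\gamma_xx.
\end{align*}
We use the definitions of RSD. The total effect $\TE$ is the difference, or for continuous $X$ the derivative, of $\logit P(Y=1\mid X=x)$. The direct effect is $\DE=\beta_x$. The indirect effect $\IE$ is the total effect evaluated at $\beta_x=\beta_{xw}=0$, and $\RES=\TE-\DE-\IE$.

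Write $\sigma(a)=e^a/(1+e^a)$, $L(a)=\log(1+e^a)$ and $a^+=\max(a,0)$. Suppose that $Y$ has logit $a$ when $W=0$ and $b$ when $W=1$, and that $W$ has logit $c$. The marginal logit of $Y$ is then
\begin{equation}\label{eq:M}
M(a,b,c)=\logit[\{1-\sigma(c)\}\sigma(a)+\sigma(c)\sigma(b)]=a+L(g+b-a)-L(g),
\end{equation}
where $g=c+L(a)-L(b)$ is the logit of $W$ given $Y=0$. This is the formula of Stanghellini and Doretti (2019). Define
\[
H(g;s,t)=L(g+s+t)-L(g+s)-L(g+t)+L(g).
\]
This function is symmetric in $s$ and $t$, and
\begin{align}
M(a,b,c+t)-M(a,b,c)&=H(g;b-a,t),\label{eq:H1}\\
H(g;s+s',t)&=H(g;s,t)+H(g+s;s',t).\label{eq:H2}
\end{align}
Since $L(a)=a/2+\log\{2\cosh(a/2)\}$, we have, with $m=g+(s+t)/2$,
\[
H(g;s,t)=\log\frac{\cosh m+\cosh\{(s+t)/2\}}{\cosh m+\cosh\{(s-t)/2\}}.
\]
This equals $s\otimes t$ at $m=0$ and tends monotonically to zero as $|m|$ grows. Therefore
\begin{equation}\label{eq:H3}
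H(g;s,t)=\lambda\,(s\otimes t),\qquad 0<\lambda\le1.
\end{equation}
If $st\neq0$, every such $\lambda$ occurs as $g$ varies, and $\lambda=1$ at $g=-(s+t)/2$. Similarly, $\sigma(g+s)-\sigma(g)=\lambda\tanh(s/4)$, with $\lambda$ ranging over $(0,1]$.

The operation $\otimes$ is commutative, associative and odd in each argument. For $s>0$, the function $t\mapsto s\otimes t$ has derivative
\[
\tanh(s/4)\,\frac{1-\tanh^2(t/4)}{1-\tanh^2(s/4)\tanh^2(t/4)}.
\]
It is thus strictly increasing with slope less than one. On $[0,\infty)$ it is strictly concave, hence subadditive, and $s\otimes t\le\min(s,t,st/4)$.

\subsection{Discrete case}\label{sec:disc}

Code the two levels under comparison as $0$ and $1$, and put $g=\gamma_0+L(\beta_0)-L(\beta_0+\beta_w)$. The pair $(\beta_0,g)$ ranges over the whole plane as the intercepts vary. By \eqref{eq:M},
\begin{equation}\label{eq:J}
\TE=\beta_x+J\{g;\gamma_x-J(\beta_0;\beta_x)\},
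\end{equation}
where $J(g;t)=L(g+t+\beta_w+\beta_{xw})-L(g+t)-L(g+\beta_w)+L(g)$. The function $J$ is monotone in $t$, in a direction that does not depend on $g$. Also, $\exp J$ is a ratio of two quadratics in $e^g$, so its stationary points solve a quadratic equation. The endpoints of the range of $\TE$ are thus obtained by solving quadratic equations, first in $e^{\beta_0}$ and then in $e^g$, and comparing with the limits at infinity.

When $\beta_{xw}=0$ we have $J(g;t)=H(g;\beta_w,t)$, and the range is explicit:
\begin{equation}\label{eq:range1}
\TE=\beta_x+\lambda\,\big[\beta_w\otimes\{\gamma_x-\lambda'(\beta_w\otimes\beta_x)\}\big],
\end{equation}
with $(\lambda,\lambda')$ ranging over $(0,1]^2$.

\medskip\noindent\textbf{Indirect and Residual Effects} By \eqref{eq:H1}, $\IE=H(g;\beta_w,\gamma_x)$, so its extreme value is $\beta_w\otimes\gamma_x$. If $\beta_{xw}=0$, then \eqref{eq:H2} and \eqref{eq:J} give
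\begin{equation}\label{eq:res1}
\RES=H\{g+\gamma_x;\beta_w,-H(\beta_0;\beta_w,\beta_x)\}=-\lambda\,(\beta_x\otimes\beta_w\otimes\beta_w),
\end{equation}
with $\lambda$ ranging over $(0,1]$.

\medskip\noindent\textbf{Effect Reversal} Let $\beta_{xw}=0$, and let $\beta_x$ and $\beta_w\gamma_x$ have opposite signs. Then $\TE$ has the sign of $\beta_x$ for all intercepts if and only if
\begin{equation}\label{eq:sinh}
\sinh(|\beta_x|/2)>\tanh(|\gamma_x|/4)\,\sinh(|\beta_w|/2).
\end{equation}
To see this, relabel $Y$ and $W$ so that $\beta_x,\beta_w>0>\gamma_x$. The minimum of \eqref{eq:range1} is $\beta_x-\beta_w\otimes(|\gamma_x|+\beta_w\otimes\beta_x)$. Let $t,s,r$ be the values of $\tanh(\cdot/4)$ at $\beta_x,\beta_w,|\gamma_x|$. The minimum is positive exactly when $t>s(r+st)/(1+rst)$. This rearranges to $t/(1-t^2)>rs/(1-s^2)$, which is \eqref{eq:sinh}.

\medskip
As an illustration, consider the experiment on museum attendance in RSD. It has a three-level incentive $X$ and a binary covariate $C$, and $W$ records a visit to Palazzo Vecchio. Table~\ref{tab} compares their estimated indirect effects with the largest values that the estimated slopes allow. The intercepts reduce the indirect effect to about one third of its maximum for the first contrast, and to about two thirds for the second. All four residuals are negative. By Theorem~\ref{th:res}(a) below, this is forced by the signs $\hat\beta_x>0>\hat\beta_{xw}$.

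\begin{table}[tb]
\centering
\begin{tabular}{cccccccc}
\toprule
Contrast&$C$&$\beta_w$&$\gamma_x$&$\IE$&$\beta_w\otimes\gamma_x$&$\lambda$&$\RES$\\
\midrule
$\{2,1\}$&0&4.329&1.315&0.364&1.03&0.35&$-0.476$\\
$\{2,1\}$&1&1.852&1.315&0.176&0.55&0.32&$-0.475$\\
$\{3,1\}$&0&4.329&3.133&1.475&2.30&0.64&$-0.846$\\
$\{3,1\}$&1&1.852&3.133&0.795&1.16&0.68&$-1.057$\\
\bottomrule
\end{tabular}
\caption{Point estimates from RSD, the sharp bound on the indirect effect, and the ratio $\lambda$ of the indirect effect to its bound. The coefficient $\beta_w$ is evaluated at the stated level of $C$.}\label{tab}
\end{table}

\subsection{Continuous case}

RSD show that $\RES(x)$ vanishes identically if $\beta_x=\beta_{xw}=0$ or $\beta_w=\beta_{xw}=0$. There are no other cases. Indeed, \eqref{eq:M} gives
\[
\int_0^x\RES(u)\,du=\{L(g+\beta_w+\beta_{xw}x)-L(g)\}-\{L(g^*+\beta_w)-L(g^*)\}
\]
for some real $g$ and $g^*$ depending on $x$. The two braces have the signs of $\beta_w+\beta_{xw}x$ and $\beta_w$. If $\beta_{xw}\ne0$, these signs differ for some $x$. If $\beta_{xw}=0$, the integral is the residual of the contrast between $x$ and $0$. By \eqref{eq:res1}, it is nonzero whenever $x\beta_x\beta_w\neq0$. As $\RES(x)$ is analytic, it cannot vanish on any interval outside the two cases of RSD.

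\section{Extension to multiple binary mediators}\label{sec:multi}

As in RSD, the variables are generated in the order $X,W_k,\ldots,W_1,Y$. We put $W_{k+1}=X$ and $W_0=Y$, and take $X$ binary unless stated otherwise. For $0\le j\le k$, let $w_{>j}=(w_{j+1},\ldots,w_{k+1})$ and
\[
\ell_j(w_{>j})=\logit P(W_j=1\mid w_{>j}),\qquad
\eta_j(w_{>j})=\logit P(Y=1\mid w_{>j}).
\]
The $\ell_j$ are arbitrary real functions, so interactions of every order are allowed. We have $\eta_0=\ell_0$ and $\eta_j(v)=M\{\eta_{j-1}(0,v),\eta_{j-1}(1,v),\ell_j(v)\}$.

The \emph{conditional log odds ratios} of the arrow $W_i\to W_j$ are the changes in $\ell_j$ when $w_i$ moves from $0$ to $1$ and the other arguments are held fixed. They are all zero for an absent arrow. A \emph{main-effects system} is one in which
\[
\ell_j(w_{>j})=\alpha_j+\sum_{i>j}\theta_{ij}w_i\qquad(0\le j\le k).
\]
In the notation of RSD, $\alpha_0=\beta_0$, $\theta_{k+1,0}=\beta_x$, $\theta_{j0}=\beta_{w_j}$, $\theta_{k+1,j}=\gamma_{j,x}$ and $\theta_{ij}=\gamma_{j,i}$.

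The total effect is $\TE=\eta_k(1)-\eta_k(0)$. The direct effect $\DE=\beta_x$ is the conditional log odds ratio of $X\to Y$ when all mediators are zero. The global indirect effect $\GIE$ is the total effect after $\ell_0(w,x)$ is replaced by $\ell_0(w,0)$, and $\RES=\TE-\DE-\GIE$.

We need one more identity. For positive probabilities $p(u)$ on a finite set,
\begin{equation}\label{eq:avg}
\logit\sum_up(u)\sigma(a_u+\delta_u)-\logit\sum_up(u)\sigma(a_u)=\sum_u\mu(u)\delta_u,
\end{equation}
where
\[
\mu(u)=\int_0^1\frac{p(u)\sigma'(a_u+t\delta_u)}{P_t(1-P_t)}\,dt,\qquad P_t=\sum_up(u)\sigma(a_u+t\delta_u).
\]
This follows by differentiating $\logit P_t$. The weights $\mu(u)$ are positive. Their sum is at most one, because $\sigma'=\sigma(1-\sigma)$ and $y(1-y)$ is concave.

\subsection{Path-specific effects}

For $1\le i\le k+1$ and a value $z$ of $W_{>i}$, let
\[
\TE_i(z)=\eta_{i-1}(1,z)-\eta_{i-1}(0,z)
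\]
be the total effect of $W_i$, so that $\TE=\TE_{k+1}$. We first divide it among the arrows leaving $W_i$. Fix $i$ and $z$. For $0\le j<i$, let $p_j(u)$ be the law of $(W_{j+1},\ldots,W_{i-1})$ given $W_i=1$ and $W_{>i}=z$. Define
\begin{equation}\label{eq:Q}
Q_j=\logit\sum_up_j(u)\,\sigma\{\eta_j(u,0,z)\},\qquad Q_{-1}=\eta_{i-1}(1,z).
\end{equation}
Since $Q_{i-1}=\eta_{i-1}(0,z)$, we have $\TE_i(z)=\sum_{j=0}^{i-1}(Q_{j-1}-Q_j)$.

Put $v=(u,0,z)$ and $\theta_{ij}(u,z)=\ell_j(u,1,z)-\ell_j(u,0,z)$. For $j\geq1$, let $g_j(v)$ be the logit of $W_j$ given $Y=0$ and $W_{>j}=v$. Summing over $w_j$ and using \eqref{eq:H1} shows that
\begin{equation}\label{eq:step}
Q_{j-1}=\logit\sum_up_j(u)\,\sigma\{\eta_j(v)+\delta_j(u)\},
\end{equation}
where
\[
\delta_0(u)=\theta_{i0}(u,z),\qquad \delta_j(u)=H\{g_j(v);\TE_j(v),\theta_{ij}(u,z)\}\quad(j\ge1).
\]
By \eqref{eq:avg}, $Q_{j-1}-Q_j=\sum_u\mu_j(u)\delta_j(u)$, with the weights $\mu_j$ given there.

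\medskip\noindent\textbf{Path Term} Fix an ordering $\prec$ of the paths from each mediator to $Y$. For the path $\pi$ consisting of the arrow $W_i\to Y$, define
\[
T_\pi(z)=\sum_u\mu_0(u)\,\theta_{i0}(u,z).
\]
If $\pi$ consists of the arrow $W_i\to W_j$ followed by a path $\rho$ from $W_j$ to $Y$, define recursively
\begin{equation}\label{eq:T}
T_\pi(z)=\sum_u\mu_j(u)\,H\Big\{g_j(v)+\sum_{\rho'\prec\rho}T_{\rho'}(v);\ T_\rho(v),\ \theta_{ij}(u,z)\Big\}.
\end{equation}
For the $2^k$ paths from $X$ to $Y$ there is no argument $z$, and we write $T_\pi$. In a main-effects system, let $\tau_\pi$ be the $\otimes$-product of the coefficients $\theta_e$ of the arrows $e$ of $\pi$, so that
\[
\tanh(\tau_\pi/4)=\prod_{e\in\pi}\tanh(\theta_e/4).
\]

\begin{theorem}[Path rule]\label{th:path}
The following hold for any number of mediators.
\begin{itemize}
\item[(a)] $\TE=\sum_\pi T_\pi$. The term of the arrow $X\to Y$ equals $\DE+\RES$, and the other terms add up to $\GIE$.
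\item[(b)] $T_\pi$ lies in the smallest interval that contains zero and all the $\otimes$-products obtained by choosing one conditional log odds ratio for each arrow of $\pi$. In particular, $T_\pi=0$ if an arrow of $\pi$ is absent.
\item[(c)] In a main-effects system,
\begin{equation}\label{eq:wright}
\TE=\sum_\pi\lambda_\pi\tau_\pi,\qquad T_\pi=\lambda_\pi\tau_\pi,\qquad 0<\lambda_\pi\le1.
\end{equation}
\item[(d)] For any coefficients along $\pi$, there is a main-effects system with these coefficients, and no other arrows, in which $\TE=T_\pi=\tau_\pi$.
\end{itemize}
\end{theorem}

Equation \eqref{eq:wright} is the binary counterpart of Wright's rule. The coefficients on a path determine the sign of its term and its largest possible size. The intercepts and the rest of the graph act only through the factor $\lambda_\pi$. By (d), no decomposition whose terms vanish on absent paths can satisfy a smaller bound.

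The path-specific indirect effect of RSD is the total effect after deleting all arrows that point to a variable of $\pi$ without belonging to $\pi$. By (a) and (b), it equals $T_\pi$ in that reduced system. It therefore obeys the same sign rule and bound. The difference is that the terms $T_\pi$ are evaluated in the full system, where they add up exactly.

The terms are smooth functions of the parameters, so the delta method applies to them. They depend on $\prec$, but their average over all orderings, in the manner of a Shapley value, also satisfies (a)--(d).

For continuous $X$, apply the construction to the contrast between $x+h$ and $x$, divide by $h$ and let $h\to0$. In a main-effects system this gives
\begin{equation}\label{eq:cont}
\TE(x)=\sum_\pi\lambda_\pi(x)\,\theta_{e(\pi)}\prod_{e\in\pi,\ e\ne e(\pi)}\tanh(\theta_e/4),\qquad0<\lambda_\pi(x)\le1,
\end{equation}
where $e(\pi)$ is the first arrow of $\pi$; see Appendix~\ref{app:path}.

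\subsection{Residual effect}

Let $w=(w_1,\ldots,w_k)$, let $b(w)=\ell_0(w,1)-\ell_0(w,0)$, and put
\[
R=\max_w\ell_0(w,0)-\min_w\ell_0(w,0).
\]
In a main-effects system $R=\sum_j|\beta_{w_j}|$.

\begin{theorem}[Residual]\label{th:res}
Let $k\geq1$.
\begin{itemize}
\item[(a)] $\DE+\RES=\sum_w\mu(w)b(w)$, with $\mu(w)>0$ and $\sum_w\mu(w)\le1$.
\item[(b)] If $b(w)=\beta_x$ for all $w$, then
\[
\RES=-\lambda\,(\beta_x\otimes R\otimes R),\qquad0<\lambda\le1.
\]
Hence $\RES=0$ if and only if $\beta_x=0$ or $R=0$. Otherwise, with the slopes of the outcome equation fixed, $\lambda$ takes every value in $(0,1)$ as $\beta_0$ and the mediator equations vary.
\item[(c)] For arbitrary $b$, fix the outcome equation up to its intercept. For each pair $w\ne w'$, form the single-mediator system with $\gamma_x=0$ whose outcome logits are $\ell_0(w,x)$ and $\ell_0(w',x)$. The supremum of $\DE+\RES$, over $\beta_0$ and the mediator equations, is the largest supremum of \eqref{eq:J} among these systems. The corresponding statement holds for the infimum.
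\end{itemize}
\end{theorem}

The sign in (b) is the attenuation studied by Neuhaus and Jewell (1993). Part (b) also gives its sharp size, which does not depend on the number of mediators:
\[
\tanh(|\RES|/4)\le\tanh(|\beta_x|/4)\tanh^2(R/4).
\]

RSD show that the residual vanishes if the arrow $X\to Y$ is absent, or if it is the only arrow into $Y$. By (b) these conditions are also necessary, unless $X$ interacts with a mediator in the outcome equation. No accidental cancellation can occur. The same holds for continuous $X$ and the identical vanishing of $\RES(x)$, because $\int_0^x\RES(u)\,du$ is the residual of a contrast with direct effect $\beta_xx$.

\section{The range of the total effect}\label{sec:range}

By Theorem~\ref{th:path}(c), $\TE$ lies between the sum of the negative $\tau_\pi$ and the sum of the positive ones. This can be improved when paths share an arrow or a variable. Ideally one would like the exact range of $\TE$ for given slopes in every DAG.

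\subsection{A general bound}

Let $\kappa_{ij}$ be the largest absolute conditional log odds ratio of $W_i\to W_j$. We use three summaries of these numbers.

\medskip\noindent\textbf{Path Sum} Let $\Lambda$ be the sum, over the paths from $X$ to $Y$, of the $\otimes$-products of the $\kappa_{ij}$ along each path.

\medskip\noindent\textbf{Nested Sum} Let $A=A_{k+1}$, where
\[
A_i=\kappa_{i0}+\sum_{0<j<i}\kappa_{ij}\otimes A_j\qquad(1\le i\le k+1).
\]

\noindent\textbf{Minimum Cut} Let $F$ be the minimum of $\sum_{i\in S,\,j\notin S,\,i>j}\kappa_{ij}$ over the sets of indices $S$ that contain $k+1$ but not $0$. This is the minimum cut between $X$ and $Y$ when the arrows have capacities $\kappa_{ij}$.

\medskip
One recursion improves on all three and also uses the signs of the coefficients. For $d\in\{-1,0,1\}^{k+1-j}$, let $t_j(d)$ be the maximum of $\ell_j(v)-\ell_j(v')$ over binary vectors with $v-v'=d$. In a main-effects system, $t_j(d)=\sum_{i>j}\theta_{ij}d_i$. Put $B_0(d)=t_0(d)^+$ and
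\begin{equation}\label{eq:B}
B_j(d)=B_{j-1}(0,d)+\max_{\epsilon=\pm1}\Big[t_j(\epsilon d)^+\otimes\{B_{j-1}(\epsilon,d)-B_{j-1}(0,d)\}^+\Big].
\end{equation}

\begin{theorem}[General bound]\label{th:bound}
In every system, with any interactions,
\[
-B_k(-1)\le\TE\le B_k(1),\qquad B_k(\pm1)\le\min(A,F),\qquad A\le\Lambda.
\]
\end{theorem}

The inequality $|\TE|\le F$ extends to any DAG the principle of Cornfield et al.\ (1959) that an association cannot exceed the links that transmit it. Path-based bounds are known for contraction coefficients in networks (Evans and Schulman, 1999; Polyanskiy and Wu, 2017), and $A$ has the form of the tree recursions used for the Ising model (Weitz, 2006). Here the quantity bounded is the marginal log odds ratio itself.

The theorem also extends the sufficiency of \eqref{eq:sinh} to any number of mediators, whatever their dependence on each other.

\begin{corollary}[No reversal]\label{cor}
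Suppose that $b(w)=\beta_x$ for all $w$, and let $\Gamma=\sum_{j=1}^k\kappa_{k+1,j}$. If
\[
\sinh(|\beta_x|/2)>\tanh(\Gamma/4)\sinh(R/2),
\]
then $\TE$ has the sign of $\beta_x$. By \eqref{eq:sinh}, no weaker condition on $(|\beta_x|,\Gamma,R)$ suffices.
\end{corollary}

\subsection{Sharpness}

Consider a main-effects system with $\theta_{ij}=\kappa_{ij}\ge0$. Let $\TE^*$ be the supremum of $\TE$ over the intercepts, and let $\Theta_j=\sum_{i>j}\theta_{ij}$.

\begin{theorem}[Sharpness]\label{th:sharp}
For such a system the following hold.
\begin{itemize}
\item[(a)] Suppose that every mediator lies on a directed path from $X$ to $Y$. Then $\TE^*=A$ if and only if every mediator has exactly one parent.
\item[(b)] On every DAG,
\[
F-k\log4\le\TE^*\le F.
\]
For no $k\geq1$ can the constant $k\log4$ be reduced.
\item[(c)] On every DAG,
\[
\Lambda\exp\Big(-\frac1{16}\sum_{j=0}^k\Theta_j^2\Big)\le\TE^*\le\Lambda.
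\]
\end{itemize}
\end{theorem}

For example, take the DAG with arrows $X\to W_2\to W_1\to Y$, $W_2\to Y$ and $X\to Y$, and positive coefficients. By (a),
\[
\TE^*=\beta_x+\gamma_{2,x}\otimes(\beta_{w_2}+\gamma_{1,2}\otimes\beta_{w_1}).
\]
Parts (b) and (c) describe two regimes. When the coefficients are small, the largest total effect is asymptotic to the sum over paths, as in a linear system. When they are large, it is asymptotic to the minimum cut, which is also the maximum flow from $X$ to $Y$. The bound $B_k(1)$ lies between $\TE^*$ and $\min(A,F)$. It is therefore exact in the one-parent case and asymptotically exact in both regimes.

These systems belong to the class of all systems whose conditional log odds ratios are bounded in modulus by given numbers $\kappa_{ij}$. Hence the estimates also describe the worst case of $|\TE|$ in that class, which is the quantity needed in a sensitivity analysis.

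\subsection{The general problem}

The remaining gap cannot be closed by an efficiently computable formula, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}[Hardness]\label{th:hard}
The following problems are NP-hard for main-effects systems, even when every directed path has at most three arrows.
\begin{itemize}
\item[(a)] Given integer slopes with $\beta_x<0$, decide whether $\TE>0$ for some choice of intercepts.
\item[(b)] Given nonnegative rational slopes and an integer $N$ in unary, compute $\TE^*$ with error at most $2^{-N}$.
\end{itemize}
\end{theorem}

These systems have only polynomially many paths, so the difficulty does not come from listing them. For hardness results on monotonicity in fully specified Bayesian networks, see van der Gaag et al.\ (2004).

\section{Causal interpretation of the effects}\label{sec:causal}

All results above concern the observed distribution. Suppose in addition that the system is structural, with independent errors. For $i=k+1$, the sums in \eqref{eq:Q} are then instances of the extended mediation formula (Daniel et al., 2015; Zhou, 2022). The terms $T_\pi$ of the paths that begin with a given arrow add up to $Q_{j-1}-Q_j$. This is the identified path-specific effect of that group of paths, on the log odds scale. With one mediator, the two terms are the pure natural indirect effect and the total natural direct effect.

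Theorem~\ref{th:path} thus refines the identified decomposition into $k+1$ components to one with $2^k$ components. The individual terms are attributions computed from the observed distribution. They should not be read as the nested counterfactual effects of single paths, which remain unidentified in general.

\section{Conclusions}\label{sec:concl}

Path analysis for binary variables admits an exact rule without a residual. In a main-effects system, the product of coefficients is replaced by the product of coefficients of colligation, and each path is attenuated by a factor between zero and one. The residual of RSD belongs to the direct path. Its sign, sharp size and zeros are explicit when the treatment does not interact with the mediators in the outcome equation. Otherwise its range reduces to a calculation with one mediator.

We have determined the range of the total effect for one mediator, and its supremum for positive systems in which each mediator has one parent. For other positive systems we have bounds that are asymptotically exact for weak and for strong dependence, and Theorem~\ref{th:hard} shows that the exact problem is intractable. We do not know whether the supremum for positive slopes can be approximated to a fixed relative accuracy in polynomial time.

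\appendix

\section{Appendix: the path rule}\label{app:path}

\noindent\textbf{Proof of Theorem~\ref{th:path}(a).} We show by induction on $i$ that the terms of the paths from $W_i$ add up to $\TE_i(z)$. The term of $W_i\to Y$ is $Q_{-1}-Q_0$. For $1\le j<i$, the induction hypothesis gives $\sum_\rho T_\rho(v)=\TE_j(v)$. By \eqref{eq:H2}, the values of $H$ in \eqref{eq:T} therefore telescope over $\rho$ to $\delta_j(u)$. So the paths that begin with $W_i\to W_j$ contribute $Q_{j-1}-Q_j$, and summing over $j$ proves the claim.

Now take $i=k+1$. After $\ell_0(w,x)$ is replaced by $\ell_0(w,0)$, the marginal logit of $Y$ is $Q_0$ at $X=1$ and $Q_k$ at $X=0$. Thus $\GIE=Q_0-Q_k$ is the sum of the indirect terms, and $Q_{-1}-Q_0=\TE-\GIE=\DE+\RES$.

\medskip\noindent\textbf{Parts (b) and (c).} We use induction on the length of the path, for all starting variables and all $z$. Let $I_\pi$ be the interval in (b). An interval containing zero is closed under sums with positive weights of total at most one. This settles paths of length one.

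For a longer path, \eqref{eq:H3} shows that each value of $H$ in \eqref{eq:T} equals $\lambda\{T_\rho(v)\otimes\theta_{ij}(u,z)\}$ with $0<\lambda\le1$. Each endpoint of $I_\rho$ is zero or one of the products for $\rho$, and $\otimes$ is monotone in each argument. Hence this value lies in $I_\pi$, and so does $T_\pi(z)$.

In a main-effects system $I_\pi$ has endpoints $0$ and $\tau_\pi$. If $\tau_\pi\ne0$, then by induction every value of $H$ in \eqref{eq:T} is nonzero and has the sign of $\tau_\pi$. So $\lambda_\pi>0$.

\medskip\noindent\textbf{Part (d).} Set all coefficients off $\pi$ to zero, so that $\TE=T_\pi$. If $W_i\to W_j$ is an arrow of $\pi$ with $j\geq1$, then $\TE_i=H(g_j;\TE_j,\theta_{ij})$. Here $\TE_j$ and $g_j-\alpha_j$ depend only on the equations that come after $W_j$. Working backwards from $Y$, choose $\alpha_j$ so that $g_j=-(\TE_j+\theta_{ij})/2$. Then $\TE_i=\TE_j\otimes\theta_{ij}$ at each step, and $\TE=\tau_\pi$.

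\medskip\noindent\textbf{Continuous treatment.} For the contrast between $x+h$ and $x$, the coefficient of the first arrow is $h\theta_{e(\pi)}$. In \eqref{eq:T} with $i=k+1$, the first two arguments of $H$ do not depend on $h$. As $h\to0$, the weights $\mu_j(u)$ have positive limits of total at most one. Moreover,
\[
H(g;s,h\theta)/h\to\theta\{\sigma(g+s)-\sigma(g)\}=\lambda\theta\tanh(s/4),\qquad 0<\lambda\le1.
\]
Applying (c) to $s=T_\rho(v)$ gives the indirect terms of \eqref{eq:cont}. The direct term is $\beta_x$ times the limit of $\sum_u\mu_0(u)$. \qed

\section{Appendix: the residual effect}\label{app:res}

Let $p(w)=P(W_1=w_1,\ldots,W_k=w_k\mid X=1)$ and $a(w)=\ell_0(w,0)$. By Appendix~\ref{app:path},
\begin{equation}\label{eq:dr}
\DE+\RES=\logit\sum_wp(w)\sigma\{a(w)+b(w)\}-\logit\sum_wp(w)\sigma\{a(w)\}.
\end{equation}
Part (a) of Theorem~\ref{th:res} now follows from \eqref{eq:avg}.

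Any law supported on two configurations $w,w'$ is a limit of laws $p$ generated by main-effects mediator equations. To see this, let $j$ be the largest index at which $w$ and $w'$ differ, and give $W_j$ the required probability and no parents. Where $w$ and $w'$ agree, force the common value by a large intercept. Force each remaining mediator to equal $W_j$ or $1-W_j$, as appropriate, by a large intercept and a large coefficient of $W_j$.

\medskip\noindent\textbf{Part (b).} If $\beta_x=0$ or $R=0$, then \eqref{eq:dr} gives $\RES=0$. Otherwise, relabel $Y$ so that $\beta_x>0$. The function
\[
f(y)=\sigma(\logit y+\beta_x)=\frac{e^{\beta_x}y}{1+(e^{\beta_x}-1)y}
\]
is strictly concave. Since $a$ is not constant and $p$ is positive, Jensen's inequality gives $\RES<0$.

Let $a_0=\min a$ and $a_1=a_0+R$. Define $\zeta(w)\in[0,1]$ by
\[
\sigma\{a(w)\}=\{1-\zeta(w)\}\sigma(a_0)+\zeta(w)\sigma(a_1).
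\]
The concavity of $f$ gives
\begin{equation}\label{eq:chord}
\sigma\{a(w)+\beta_x\}\ge\{1-\zeta(w)\}\sigma(a_0+\beta_x)+\zeta(w)\sigma(a_1+\beta_x).
\end{equation}
With $c=\logit\sum_wp(w)\zeta(w)$, it follows that
\[
\RES\ge M(a_0+\beta_x,a_1+\beta_x,c)-M(a_0,a_1,c)-\beta_x.
\]
The right side is the residual of a single-mediator system with $\beta_w=R$. By \eqref{eq:res1} it is at least $-(\beta_x\otimes R\otimes R)$, with equality for suitable $a_0$ and $c$.

Letting $p$ approach the corresponding law on a minimizer and a maximizer of $a$ gives $\lambda\to1$. Letting $\beta_0\to-\infty$ gives $\lambda\to0$. Intermediate values occur by continuity.

\medskip\noindent\textbf{Part (c).} For fixed $\beta_0$, the two sums in \eqref{eq:dr} are the coordinates of a point in the convex hull of $2^k$ points of the plane. The difference of the logits is monotone along vertical lines. Its extremes over the hull are therefore attained on the boundary, that is, at laws supported on at most two configurations. These laws are limits of admissible ones. At a law with two support points, \eqref{eq:dr} is the total effect of the stated single-mediator system. \qed

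\section{Appendix: the general bound}\label{app:bound}

\noindent\textbf{The bound $B$.} We prove by induction that $\eta_j(v)-\eta_j(v')\le B_j(v-v')$. The case $j=k$ gives the bounds on $\TE$, and the case $j=0$ holds by definition.

For $j\ge1$, let $d=v-v'$, $c=\ell_j(v)$ and $c'=\ell_j(v')$. For $r=0,1$, let $a_r=\eta_{j-1}(r,v)$ and $b_r=\eta_{j-1}(r,v')$. Suppose first that $c\ge c'$. Put
\[
D=B_{j-1}(0,d)\ge0,\qquad\delta=\{B_{j-1}(1,d)-D\}^+,\qquad m=\min(b_1,b_0+\delta).
\]
The induction hypothesis gives $a_0\le b_0+D$ and $a_1\le m+D$. The function $M$ is increasing in its first two arguments. By \eqref{eq:avg}, adding $D$ to both increases it by at most $D$. Together with \eqref{eq:H1} and \eqref{eq:H3}, this yields
\begin{align*}
\eta_j(v)=M(a_0,a_1,c)&\le D+M(b_0,m,c)\\
&\le D+(c-c')\otimes\delta+M(b_0,m,c')\\
&\le D+t_j(d)^+\otimes\delta+\eta_j(v').
\end{align*}
This is the term $\epsilon=1$ of \eqref{eq:B}. If $c<c'$, use $M(a,b,c)=M(b,a,-c)$ and $c'-c\le t_j(-d)$. The same argument then gives the term $\epsilon=-1$.

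\medskip\noindent\textbf{Comparison with $F$.} Changing one argument at a time shows that
\begin{equation}\label{eq:tk}
t_j(\pm d)\le\sum_{i>j}|d_i|\kappa_{ij}.
\end{equation}
Fix a set $S$ as in the definition of $F$. Let $C_j$ be the total capacity of the arrows from $S$ to indices $l\notin S$ with $l\le j$. We claim that $B_j(d)\le C_j$ whenever $d$ is supported in $S$. For $j=0$ this follows from \eqref{eq:tk}. If $j\in S$, the inequality $s\otimes t\le t$ gives
\[
B_j(d)\le\max_{\epsilon\in\{-1,0,1\}}B_{j-1}(\epsilon,d)\le C_{j-1}=C_j.
\]
If $j\notin S$, the inequality $s\otimes t\le s$ gives
\[
B_j(d)\le B_{j-1}(0,d)+\sum_{i\in S,\,i>j}\kappa_{ij}\le C_j.
\]
Taking $j=k$ and minimizing over $S$ proves $B_k(\pm1)\le F$.

\medskip\noindent\textbf{Comparison with $A$ and $\Lambda$.} For $i>j$, put
\[
A_i^{(j)}=\kappa_{i0}+\sum_{l=1}^j\kappa_{il}\otimes A_l,\qquad D_j(d)=\sum_{i>j}|d_i|A_i^{(j)}.
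\]
We claim that $B_j(d)\le D_j(d)$, which holds for $j=0$ by \eqref{eq:tk}. Notice that $D_{j-1}(\pm1,d)=D_{j-1}(0,d)+A_j$. For $t\ge0$, the function $D+t\otimes(D'-D)^+$ is nondecreasing in $t$, $D$ and $D'$, because $\otimes$ has slope at most one. Induction and subadditivity therefore give
\begin{equation}\label{eq:BA}
B_j(d)\le D_{j-1}(0,d)+\Big(\sum_{i>j}|d_i|\kappa_{ij}\Big)\otimes A_j\le D_j(d).
\end{equation}
Thus $B_k(\pm1)\le A$. Expanding the recursion for $A$ by subadditivity gives $A\le\Lambda$. \qed

\medskip\noindent\textbf{Proof of Corollary~\ref{cor}.} The case $R=0$ is immediate. Otherwise take $\beta_x>0$, and let $\zeta,a_0,a_1$ be as in Appendix~\ref{app:res}. Let $c_x$ be the logit of the mean of $\zeta$ given $X=x$.

Consider an auxiliary outcome with success probability $\varepsilon+(1-2\varepsilon)\zeta(w)$, which has no arrow from $X$. Apply the cut bound with $S=\{k+1\}$ and let $\varepsilon\to0$. This gives $|c_1-c_0|\le\Gamma$. By \eqref{eq:chord} and \eqref{eq:range1},
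\[
\TE\ge M(a_0+\beta_x,a_1+\beta_x,c_1)-M(a_0,a_1,c_0)\ge\beta_x-R\otimes(\Gamma+R\otimes\beta_x).
\]
The last expression is positive by the calculation that led to \eqref{eq:sinh}. \qed

\section{Appendix: sharpness}\label{app:sharp}

The upper bounds in Theorem~\ref{th:sharp} follow from Theorem~\ref{th:bound}. Notice that, as $\alpha_0\to-\infty$ with the other parameters fixed,
\begin{equation}\label{eq:rare}
\eta_j(v)-\alpha_0\to r_j(v)=\log E\Big\{\exp\Big(\sum_{i\geq1}\theta_{i0}W_i\Big)\,\Big|\,W_{>j}=v\Big\}.
\end{equation}

\noindent\textbf{Part (a).} Suppose that each mediator $W_j$ has a single parent $W_{i(j)}$, and choose $\alpha_j=-(A_j+\theta_{i(j),j})/2$. We claim that $r_j$ equals $\sum_{i>j}A_i^{(j)}w_i$ up to a constant. This is clear for $j=0$. If it holds for $j-1$, then averaging over $W_j$ replaces the term $A_jw_j$ by $L(\ell_j+A_j)-L(\ell_j)$. This depends only on $w_{i(j)}$, and its increment is
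\[
H(\alpha_j;A_j,\theta_{i(j),j})=\theta_{i(j),j}\otimes A_j.
\]
The claim follows, and hence $\TE\to r_k(1)-r_k(0)=A$.

For the converse, all $A_j$ and $\Theta_j$ with $1\le j\le k$ are positive, because every mediator lies on a path from $X$ to $Y$. Take $d=\mathbf1$, the vector of ones, in \eqref{eq:BA}. Only $\epsilon=1$ contributes to \eqref{eq:B}. If $W_j$ has at least two parents, the second inequality in \eqref{eq:BA} is strict, by strict concavity. If $B_{j-1}(\mathbf1)<D_{j-1}(\mathbf1)$, the first inequality is strict. So a strict inequality at any step persists to $j=k$, and $\TE^*\le B_k(1)<A$.

\medskip\noindent\textbf{Part (b).} Choose $\alpha_j=-\Theta_j$ for each mediator, so that $\ell_j=-\sum_{i>j}\theta_{ij}(1-w_i)$. By \eqref{eq:rare}, $\TE^*\ge\log(G_1/G_0)$, where
\[
G_x=E\Big[\exp\Big\{-\sum_{i\ge1}\theta_{i0}(1-W_i)\Big\}\,\Big|\,X=x\Big].
\]
Given $X=1$, all mediators equal one with probability $2^{-k}$. Hence $G_1\ge2^{-k}$.

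Given $X=0$, associate with each configuration the set $S=\{i\geq1:w_i=0\}$, which contains $k+1$. Since $\sigma(a)\le e^a$, the configuration has probability at most the product of $e^{\ell_j}$ over the mediators outside $S$. Its contribution to $G_0$ is therefore at most
\[
\exp\Big(-\sum_{i\in S,\,j\notin S,\,i>j}\theta_{ij}\Big)\le e^{-F}.
\]
Thus $G_0\le2^ke^{-F}$, and $\TE^*\ge F-k\log4$.

To see that the constant is optimal, take $k$ parallel paths $X\to W_j\to Y$ with all coefficients equal to $\theta$. Then $F=k\theta$. By (a),
\[
\TE^*=k(\theta\otimes\theta)=2k\log\cosh(\theta/2)=F-k\log4+o(1)\qquad(\theta\to\infty).
\]

\noindent\textbf{Part (c).} Let $\Delta_i(z)=\sigma\{\eta_{i-1}(1,z)\}-\sigma\{\eta_{i-1}(0,z)\}$ for $i\geq1$, and let $\Delta_0=1$. Summing the differences $\sigma(Q_{j-1})-\sigma(Q_j)$ gives
\[
\Delta_i(z)=\sum_{j<i}\sum_up_j(u)\big[\sigma\{\ell_j(u,1,z)\}-\sigma\{\ell_j(u,0,z)\}\big]\Delta_j(u,0,z).
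\]
Choose $\alpha_j=-\Theta_j/2$ for all $j$, so that $|\ell_j|\le\Theta_j/2$. The square bracket is then at least
\[
\theta_{ij}\,\sigma'(\Theta_j/2)=\frac{\theta_{ij}}{4\cosh^2(\Theta_j/4)}\ge\frac{\theta_{ij}}4\,e^{-\Theta_j^2/16}.
\]
A path visits each variable at most once, so by induction
\[
\Delta_{k+1}\ge\exp\Big(-\frac1{16}\sum_j\Theta_j^2\Big)\sum_\pi\prod_{e\in\pi}\frac{\theta_e}4.
\]
Finally, $\TE\ge4\Delta_{k+1}$ because $\sigma'\le1/4$, and $\tau_\pi\le4\prod_{e\in\pi}(\theta_e/4)$ because $s\otimes t\le st/4$. \qed

\section{Appendix: hardness}\label{app:hard}

In both reductions, we represent each mediator as the indicator that its logit plus an independent standard logistic error is positive. We compare $X=0$ with $X=1$ using the same errors.

\medskip\noindent\textbf{Proof of Theorem~\ref{th:hard}(a).} Take an instance of 3-SAT with $n$ variables and $m$ clauses. Put $k=n+m$ and $K=6k$. Introduce mediators $V_1,\ldots,V_n$ and $Z_1,\ldots,Z_m$. Apart from intercepts, the logits are
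\begin{align*}
V_i:&\quad KX,\\
Z_c:&\quad K\Big\{\sum_{i\text{ positive in }c}V_i+\sum_{i\text{ negated in }c}(X-V_i)\Big\},\\
Y:&\quad 2\sum_cZ_c-(2m-1)X.
\end{align*}
When $X$ moves from $0$ to $1$, each $V_i$ increases by some $d_i\in\{0,1\}$. The logit of $Z_c$ increases by $K$ times the number of literals of clause $c$ that are true under the assignment $d$.

Suppose that the formula is unsatisfiable. For all intercepts and errors, some $Z_c$ is then unchanged. The change in the logit of $Y$ is at most $2(m-1)-(2m-1)=-1$. Hence $\TE<0$ for all intercepts.

Suppose instead that $d$ is a satisfying assignment. Give $V_i$ the intercept $-K/2$ if $d_i=1$, and $-3K/2$ otherwise. Give each $Z_c$ the intercept $-K/2$, and give $Y$ the intercept $-1/2$. At each level of $X$, the following holds except with probability at most $ke^{-K/2}<0.05$. If $X=0$, all mediators are zero. If $X=1$, then $V=d$ and all $Z_c$ equal one. Therefore
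\[
P(Y=1\mid X=1)-P(Y=1\mid X=0)\ge\sigma(1/2)-\sigma(-1/2)-0.1>0.
\]

\noindent\textbf{Part (b).} Given positive integers $a_1,\ldots,a_n$, it is NP-complete to decide whether two distinct subsets of indices have the same sum (Woeginger and Yu, 1992). Put $\varepsilon=16^{-n}$ and $\nu=4^{-n}$. Introduce mediators $V_1,\ldots,V_n$ and $Z$. Apart from intercepts, the logits are
\[
V_i:\ \varepsilon X,\qquad Z:\ X+\varepsilon^{-1}\sum_ia_iV_i,\qquad Y:\ \varepsilon\sum_iV_i+\nu\varepsilon^2Z.
\]
All constants implied by $O(\cdot)$ below are absolute.

Let $d_i$ and $d_Z$ be the risk differences of $V_i$ and $Z$ between $X=1$ and $X=0$. Under the coupling, every mediator is nondecreasing in $X$. All conditional and marginal logits of $Y$ lie in one interval of length at most $2n\varepsilon$, and $|(\log\sigma')'|\le1$. Apply the mean value theorem first to the conditional probabilities of $Y$ and then to the marginal ones. This gives
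\[
\TE=e^{O(n\varepsilon)}\Big(\varepsilon\sum_id_i+\nu\varepsilon^2d_Z\Big).
\]
Let $p_i=P(V_i=1\mid X=0)$, and write $E_p$ and $P_p$ for the product law of $V$ given $X=0$. Let $\alpha$ be the intercept of $Z$, and let $h(y)=\sigma(y+1)-\sigma(y)$. We have $d_i=e^{O(\varepsilon)}\varepsilon p_i(1-p_i)$. The laws of $V$ at the two levels of $X$ differ by at most $n\varepsilon$ in total variation. Hence, uniformly in all intercepts,
\[
\frac{\TE}{\varepsilon^2}=\sum_ip_i(1-p_i)+\nu\,E_p\,h\Big(\alpha+\varepsilon^{-1}\sum_ia_iV_i\Big)+O(n^2\varepsilon).
\]
The maximum of $h$ is $\tanh(1/4)$, and $h(y)\le e^{1-|y|}$. At most one possible value of the argument of $h$ has modulus below $1/(2\varepsilon)$. So the supremum of the expectation over $\alpha$ is $\tanh(1/4)\,q(p)+O(\varepsilon)$, where
\[
q(p)=\max_tP_p\Big(\sum_ia_iV_i=t\Big).
\]
Let $q_0$ be the value of $q$ when all $p_i=1/2$. Then
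\[
|q(p)-q_0|\le\sum_i|p_i-1/2|,\qquad\sum_ip_i(1-p_i)=\frac n4-\sum_i(p_i-1/2)^2.
\]
Since $\nu|y|-y^2\le\nu^2/4$, maximizing over $p$ gives
\[
\frac{\TE^*}{\varepsilon^2}=\frac n4+\nu\tanh(1/4)\,q_0+O(n^2\,16^{-n}).
\]
Now $q_0=2^{-n}$ if all subset sums are distinct, and $q_0\ge2^{1-n}$ otherwise. The resulting gap is at least $\tanh(1/4)\,8^{-n}$, which dominates the error term for large $n$. An approximation of $\TE^*$ within $\varepsilon^3=2^{-12n}$ therefore decides the instance. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Avin, C., I. Shpitser, and J. Pearl (2005). Identifiability of path-specific effects. \emph{Proceedings of IJCAI}, 357--363.

Birkhoff, G. (1957). Extensions of Jentzsch's theorem. \emph{Transactions of the American Mathematical Society} 85, 219--227.

Cochran, W. G. (1938). The omission or addition of an independent variate in multiple linear regression. \emph{Supplement to the Journal of the Royal Statistical Society} 5, 171--176.

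Cornfield, J., W. Haenszel, E. C. Hammond, A. M. Lilienfeld, M. B. Shimkin, and E. L. Wynder (1959). Smoking and lung cancer: recent evidence and a discussion of some questions. \emph{Journal of the National Cancer Institute} 22, 173--203.

Daniel, R., B. De Stavola, S. Cousens, and S. Vansteelandt (2015). Causal mediation analysis with multiple mediators. \emph{Biometrics} 71, 1--14.

D\'iaz, I. (2024). Non-agency interventions for causal mediation in the presence of intermediate confounding. \emph{Journal of the Royal Statistical Society, Series B} 86. arXiv:2205.08000.

Doretti, M., M. Raggi, and E. Stanghellini (2022). Exact parametric causal mediation analysis for a binary outcome with a binary mediator. \emph{Statistical Methods \& Applications} 31. arXiv:1811.00439.

Evans, W. S. and L. J. Schulman (1999). Signal propagation and noisy circuits. \emph{IEEE Transactions on Information Theory} 45, 2367--2373.

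Knaeble, B. and J. Chan (2018). Odds are the sign is right. arXiv:2310.06808.

Kundu, R., C. Chen, and P. X. K. Song (2026). Identification, estimation, and inference for sequential causally ordered mediation pathways. arXiv:2606.02833.

Le, T. T. K., P. H. T. Tu, N. L. Ngo, and T.-T. Vo (2026). On the magnitude, sign and ranking of recanting-twin path-specific effects. arXiv:2607.25709.

Lee, W.-C. (2011). Bounding the bias of unmeasured factors with confounding and effect-modifying potentials. \emph{Statistics in Medicine} 30, 1007--1017.

Lepp\"al\"a, K. (2026). E-value formulae for the odds ratio. \emph{REVSTAT} 24, 107--114.

Neuhaus, J. M. and N. P. Jewell (1993). A geometric approach to assess bias due to omitted covariates in generalized linear models. \emph{Biometrika} 80, 807--815.

Polyanskiy, Y. and Y. Wu (2017). Strong data-processing inequalities for channels and Bayesian networks. In \emph{Convexity and Concentration}, 211--249. Springer.

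Raggi, M., E. Stanghellini, and M. Doretti (2021). Path analysis for binary random variables. \emph{Sociological Methods \& Research}; arXiv version of April 2021.

Singal, R., G. Michailidis, and H. Ng (2021). Flow-based attribution in graphical models: a recursive Shapley approach. \emph{Proceedings of ICML}.

Stanghellini, E. and M. Doretti (2019). On marginal and conditional parameters in logistic regression models. \emph{Biometrika} 106, 732--739.

van der Gaag, L. C., H. L. Bodlaender, and A. Feelders (2004). Monotonicity in Bayesian networks. \emph{Proceedings of UAI}. arXiv:1207.4160.

VanderWeele, T. J. and J. M. Robins (2010). Signed directed acyclic graphs for causal inference. \emph{Journal of the Royal Statistical Society, Series B} 72, 111--127.

Weitz, D. (2006). Counting independent sets up to the tree threshold. \emph{Proceedings of STOC}, 140--149.

Woeginger, G. J. and Z. Yu (1992). On the equal-subset-sum problem. \emph{Information Processing Letters} 42, 299--302.

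Wright, S. (1934). The method of path coefficients. \emph{Annals of Mathematical Statistics} 5, 161--215.

Yanagawa, T. (1984). Case-control studies: assessing the effect of a confounding factor. \emph{Biometrika} 71, 191--194.

Yule, G. U. (1912). On the methods of measuring association between two attributes. \emph{Journal of the Royal Statistical Society} 75, 579--652.

Zhou, X. (2022). Semiparametric estimation for causal mediation analysis with multiple causally ordered mediators. \emph{Journal of the Royal Statistical Society, Series B} 84, 794--821.

\endgroup
\end{document}
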